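\documentclass[a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{Bose mixture on a ring beyond the Bogoliubov theory: exact stability boundary of persistent currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the energetic stability of the quantized yrast (QY) states of a repulsive mixture of two equal mass bosonic species on a ring from the full many-body Hamiltonian, with no assumption of condensation or weak coupling. The number of atoms $N$ tends to infinity at a fixed population imbalance $f$ and at an arbitrary fixed Lieb--Liniger parameter $\gamma>0$. The phase boundary then lies at a finite value of $\Delta=N(U-U_{AB})$, where $U$ and $U_{AB}$ are the intra and interspecies strengths. For $\Delta\geq0$ we prove that the whole low-lying spectrum is made of free spin waves of energy $\omega_q=|q|\sqrt{D^2q^2+Dg(1-f^2)\Delta}$. Here $g=e'(\gamma)$, $D=2e(\gamma)/\gamma-e'(\gamma)$, and $e$ is the Lieb--Liniger energy function. The QY state of angular momentum per particle $l$ is therefore stable for $D^2+Dg(1-f^2)\Delta>4l^2$ and unstable when the inequality is reversed. The Bogoliubov criterion is the limit $\gamma\to0$ of this condition, and it overestimates the stable domain at every $\gamma>0$. We give the critical values of $\Delta$, $l$ and $f$ in closed form.
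\end{abstract}
\maketitle

\section{Introduction}

Long-lived flow around a ring has been observed in atomic gases with one component \cite{Rama} and with two \cite{Beattie}. Bloch \cite{Bloch} related such flow to the local minima of the yrast spectrum $E(L)$, the lowest energy at total angular momentum $L$. The natural candidates are the quantized yrast (QY) states, for which $L=Nl$ with $l$ an integer.

For a mixture of species $A$ and $B$, these minima have been located mainly by mean-field methods \cite{Smyr,Anosh,Wu}. Matsushita and de Passos \cite{MP} studied the case $U_{AA}=U_{BB}=U$ in the Bogoliubov theory. With $u=NU$, $u_{AB}=NU_{AB}$ and $f=(N_B-N_A)/N$, their condition of energetic stability for $l\neq0$, which agrees with Ref.~\cite{Wu}, is
\begin{equation}
u>\frac{4l^2-1}{1-f^2}+\sqrt{u_{AB}^2+\left[\frac{(4l^2-1)f}{1-f^2}\right]^2}.\label{bog}
\end{equation}
From it they obtained a critical angular momentum $\frac12\sqrt{1+u-|u_{AB}|}$ and a critical imbalance.

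Later work has mapped the mean-field yrast spectrum numerically \cite{Tang}, diagonalized the Hamiltonian for small numbers of atoms \cite{Roussou}, and computed the spin velocity of a balanced mixture by quantum Monte Carlo \cite{Parisi}. The Bogoliubov theory has been justified in the mean-field scaling \cite{Seiringer,MNO}, where $u$ stays bounded. In a ring enlarged at fixed density and fixed interaction, however, $u$ grows like $N^2$ and a condensate cannot be assumed. The Bethe ansatz does not solve the mixture with unequal finite strengths either. To our knowledge, the exact counterpart of (\ref{bog}) in this limit has not been established.

In this article we establish it on the repulsive side of the stability diagram, for every strength of the correlations. The answer contains two known quantities. One is the local pair correlation of the one-component gas \cite{GS}. The other is the magnon mass of the mixture with equal strengths \cite{Fuchs}, which Ristivojevic expressed through the Lieb--Liniger energy \cite{Rist}. The dispersion has the form expected for an easy-plane ferromagnet \cite{HH}, and a spin chain description is familiar at very strong repulsion \cite{MF}. What we add is a proof that this dispersion gives all the low-lying levels at any coupling, and the stability diagrams that follow from it.

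Section II contains the model, the spectrum with its proof, and the stability criterion. Sections III and IV describe the stable domain in the $U_{AB}\times U$ and $l\times f$ planes, and Section V collects the conclusions. The required Bethe ansatz estimates for the one-component gas are derived in the Appendix.

\section{Many-body stability criterion}

\subsection{The system}

In units of $\hbar^2/2MR^2$, with $M$ the atomic mass and $R$ the radius, the Hamiltonian of Ref.~\cite{MP} is
\begin{equation}
H=-\sum_{i=1}^N\partial_i^2+2\pi\sum_{i<j}U_{\sigma_i\sigma_j}\,\delta(x_i-x_j),
\end{equation}
where $x_i$ is the angle of atom $i$ and $\sigma_i\in\{A,B\}$ is its species. Put $p=N_A/N=(1-f)/2$, and let $\bar U=p^2U_{AA}+2p(1-p)U_{AB}+(1-p)^2U_{BB}$ be the mean strength. We define
\begin{equation}
n=\frac N{2\pi},\qquad c=\pi\bar U,\qquad \gamma=\frac cn,\qquad \Delta=\frac N2\,(U_{AA}+U_{BB}-2U_{AB}).
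\end{equation}
We let $N\to\infty$ in such a way that $f$, $\gamma$ and $\Delta\geq0$ converge, and we use the same letters for their limits. We assume
\begin{equation}
|f|<1,\qquad 0<\gamma<\infty,\qquad U_{\sigma\sigma'}-\bar U=O(1/N).\label{limit}
\end{equation}
The last condition selects the region where, for fixed $l$ and $f$, the phase boundary will be found. The two intraspecies strengths need not be equal.

The one-component gas with interaction $2c\,\delta(x_i-x_j)$ has energy per particle $n^2e(\gamma)$ in the thermodynamic limit \cite{LL}. The function $e$ is analytic, increasing and concave, with $e<\min(\gamma,\pi^2/3)$ and
\begin{equation}
e\simeq\gamma-\frac{4\gamma^{3/2}}{3\pi}\quad(\gamma\to0),\qquad e\simeq\frac{\pi^2}3\Big(1-\frac4\gamma\Big)\quad(\gamma\to\infty).\label{asy}
\end{equation}
The compressibility is positive, so $\lambda^{-2}e(\gamma\lambda)$ is strictly convex in $\lambda>0$. The pair correlation and the inverse magnon mass mentioned above are
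\begin{equation}
g=e'(\gamma),\qquad D=\frac{2e(\gamma)}\gamma-e'(\gamma).
\end{equation}

\subsection{Elementary excitations}

Our main result is the following. \emph{In the limit (\ref{limit}), for each fixed integer $L$, the eigenvalues of $H-E(0)$ with angular momentum $L$, ordered and counted with multiplicity, converge one by one to the numbers}
\begin{equation}
\sum_{q\neq0}n_q\,\omega_q,\qquad \omega_q=|q|\sqrt{D^2q^2+Dg(1-f^2)\Delta},\label{main}
\end{equation}
\emph{where $q$ runs over the nonzero integers, $n_q=0,1,2,\ldots$ and $\sum_qqn_q=L$.}

The proof separates the distances between the atoms, whose excitations cost at least order $N$, from the sequence of their species, whose excitations cost order one. It uses harmonic coordinates and oscillating test functions, which are tools of homogenization theory \cite{KV,Tartar}. Below, $C$ is a constant independent of $N$, and the terms $o(1)$ are uniform in the site index and in the arbitrary functions being estimated.

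\subsubsection{Distances and species}

Number the atoms so that $x_1\leq\dots\leq x_N\leq x_{N+1}=x_1+2\pi$. The distances $d_k=x_{k+1}-x_k$ range over a simplex, and we call $d_k=0$ its face $k$. Let $\Psi_*$ be the one-component ground state and $E_*$ its energy. It is smooth and positive on the closed simplex, and satisfies
\begin{equation}
\cD_k\ln\Psi_*=c\quad\text{on face }k,\qquad \cD_k=\partial_{k+1}-\partial_k.\label{robin}
\end{equation}
Let $\mu$ be the probability measure with density proportional to $\Psi_*^2$. Scalar products and the norm $\|\cdot\|$ involve integration with $\mu$ and the uniform average over the sequences $\sigma$ with $N_A$ letters $A$. The symbol $\|\cdot\|_r$ denotes the $L^r$ norm in $\sigma$ alone, at fixed distances.

A state of angular momentum $L$ can be written as $e^{iL\bar x}\Psi_*F(d,\sigma)$, with $\bar x=\sum_kx_k/N$. The function $F$ is multiplied by $e^{-2\pi iL/N}$ under the cyclic shift of the indices. Let $P_{jk}$ exchange $\sigma_j$ and $\sigma_k$, and put $P_k=P_{k,k+1}$. Continuity of the wave function requires $P_kF=F$ on face $k$, and we call a function of finite energy with this property admissible. The energy is $(E_*+L^2/N)\|F\|^2+\cQ(F)$, where
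\begin{equation}
\cQ(F)=\cE(F)+\sum_k\langle F,a_k\delta_kF\rangle,\qquad \cE(F)=\|\nabla F\|^2.
\end{equation}
Here $\nabla=(\partial_1,\dots,\partial_N)$, $\delta_k=\delta(d_k)$ carries its full weight on the face, and $a_k=\pi(U_{\sigma_k\sigma_{k+1}}-\bar U)$. Let $s_k=\sqrt{(1-p)/p}$ if $\sigma_k=A$ and $s_k=-\sqrt{p/(1-p)}$ if $\sigma_k=B$. Then $\sum s_k=0$, $\sum s_k^2=N$ and
\begin{equation}
Na_k=\alpha(s_k+s_{k+1})+\frac\pi2(1-f^2)\Delta\,s_ks_{k+1},\qquad |\alpha|\leq C.\label{ak}
\end{equation}

Let $\cK$ be the operator of the form $\cE$ on functions of the distances alone. Its eigenfunctions correspond to the one-component eigenstates with $-N/2<L\leq N/2$, a state of energy $E$ giving the eigenvalue $E-E_*-L^2/N$. The Appendix proves three facts, which hold uniformly when $\gamma$ and $c\ell/m$ stay in compact subsets of $(0,\infty)$.

(L1) We have $E_*=Nn^2e(\gamma)+O(N)$. The ground state energy of $m$ bosons in a box of length $\ell$ with Neumann ends is at least $m^3\ell^{-2}[e(c\ell/m)-C/m]$.

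(L2) On the functions orthogonal to the constants, $\cK\geq N/C$.

(L3) For each fixed $R$, the eigenfunctions with eigenvalue at most $RN$ have $|L|\leq C_R$.

Since $E_*$ is concave in $c$, its limit in (L1) can be differentiated. Hence $\nu=\int\delta_k\,d\mu=\partial_cE_*/N$ satisfies $\nu/n\to g$. We write $\bar F=\int F\,d\mu$, $F^\perp=F-\bar F$ and $\|F\|_\cE^2=\|F\|^2+\cE(F)$. By (L2),
\begin{equation}
\|F^\perp\|^2\leq C\,\cE(F)/N.\label{gap}
\end{equation}

\subsubsection{Harmonic coordinates}

With $\theta_k=2\pi k/N$, define
\begin{equation}
y_k=\theta_k-\frac{\partial_k\ln\Psi_*}{cn},\qquad z_k=x_k-\bar x+\frac{\pi(N+1)}N,\qquad A_{jk}=\partial_jy_k=\nabla z_j\cdot\nabla y_k,
\end{equation}
and extend $y_k$ and $z_k$ so that they gain $2\pi$ when $k\to k+N$. The choice of $y_k$ is suggested by the exchange (Dunkl) operators of the contact gas \cite{Poly}.

On face $j$ we have $z_{j+1}=z_j$, and also $y_{j+1}=y_j$ by (\ref{robin}). Differentiating (\ref{robin}) along that face gives $\cD_j(y_j+y_{j+1})=0$, and $\cD_jy_k=0$ for $k\neq j,j+1$. In the interior $\nabla\cdot(\Psi_*^2\nabla y_k)=0$, because $\Psi_*$ and $\partial_k\Psi_*$ solve the same Helmholtz equation. The boundary terms of an integration by parts therefore cancel, and
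\begin{equation}
\sum_{k=1}^N\int\nabla y_k\cdot\nabla G_k\,d\mu=0\label{harm}
\end{equation}
for every $N$-periodic family of functions with $G_{k+1}=G_k$ on face $k$.

Take first $G_k=y_k-z_k$. By cyclic symmetry, $D_N\equiv\int A_{kk}\,d\mu=\int|\nabla y_k|^2d\mu\geq D_N^2$. In the interior $-\nabla^2\ln\Psi_*=E_*+|\nabla\ln\Psi_*|^2$, and the mean of the last term is the kinetic energy $E_*-c\,\partial_cE_*$. Thus
\begin{equation}
D_N=\frac{2E_*-c\,\partial_cE_*}{cnN}\to D,\qquad D_N\leq1.\label{DN}
\end{equation}

Take next $G_k=\sum_{m=1}^{N-1}[\psi(y_k-y_{k-m})-\psi(y_{k+m}-y_k)]$ with $\psi(t)=\min(t,0)$. This family is allowed because $\psi(0)=\psi(2\pi)=0$. Equation (\ref{harm}) becomes $\sum_{k,m}\int|\nabla\psi(y_{k+m}-y_k)|^2d\mu=0$. So $\psi(y_{k+1}-y_k)$ is constant, and it vanishes on face $k$. We conclude that everywhere
\begin{equation}
y_{k+1}\geq y_k,\qquad\text{that is,}\qquad \cD_k\ln\Psi_*\leq c.\label{mono}
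\end{equation}

Both $y_k-\theta_k$ and $z_k-\theta_k$ sum to zero over $k$ and have zero mean. Their mean squares are at most $C/N$, by (L1) for $y$ and by (L2) for $z$. Since both sequences $y_k$ and $z_k$ are nondecreasing, a deviation of size $t$ at one index forces a deviation of at least $t/2$ at $tN/4\pi$ indices. Hence $\rho=\max_k(|y_k-\theta_k|+|z_k-\theta_k|)$ satisfies
\begin{equation}
\int\rho^3d\mu\leq C/N,\qquad \int\rho^2d\mu\leq CN^{-2/3}.\label{rho}
\end{equation}

\subsubsection{Comparison with the Heisenberg chain}

For a function $v(\sigma)$, put $h(v)=N^2\sum_k\|(1-P_k)v\|^2$ and $\|v\|_h^2=\|v\|^2+h(v)$. We show that every admissible $F$ obeys
\begin{equation}
h(\bar F)\leq C\,\cE(F).\label{heis}
\end{equation}

We first bound the probability of a large distance. If $G(d_k)$ vanishes for $d_k\leq t$, then $G\Psi_*$ is a trial function on the simplex of a ring of length $2\pi-t$. By dilation, the ground state energy of that ring is at least $E_*(1+t/2\pi)$. So $\cE(G)\geq(E_*t/2\pi)\|G\|^2$. Let $G$ rise linearly from 0 to 1 between $j/N$ and $(j+1)/N$. This gives $\mu(Nd_k>j+1)\leq(C/j)\,\mu(Nd_k>j)$, which is a faster than exponential decay. Consequently $\int e^{(c+N)d_k}d\mu\leq C$.

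Now let $G=(1-P_k)F$, which vanishes on face $k$. Vary $t=d_k$ while $x_k+x_{k+1}$ and the other positions stay fixed. By (\ref{mono}), $\Psi_*^2(t)\leq e^{ct}\Psi_*^2(t')$ for $t'\leq t$, so that
\[
|G(t)|^2\Psi_*^2(t)\leq te^{ct}\int_0^t|G'|^2\Psi_*^2\,dt'.
\]
Multiplying by $e^{-(c+N)t}$ and integrating, we get $\int e^{-(c+N)d_k}\|G\|_2^2\,d\mu\leq N^{-2}\|\cD_kF\|^2$. The Schwarz inequality then yields $\|(1-P_k)\bar F\|^2\leq CN^{-2}\|\cD_kF\|^2$, and the sum over $k$ is (\ref{heis}).

\subsubsection{Estimates on the chain}

For $q>0$ let $\phi_q(\theta)=\sqrt2\cos q\theta$ and $\phi_{-q}(\theta)=\sqrt2\sin q\theta$. For a vector of angles $t$, put $\xi_q(t)=N^{-1/2}\sum_ks_k\phi_q(t_k)$, and let $\xi_q=\xi_q(\theta)$. We use standard facts on sampling without replacement. Any finite set of the $\xi_q$ converges, with all moments, to independent standard Gaussian variables \cite{WW}. For each $r<\infty$, the Hoeffding and Hanson--Wright inequalities \cite{Hoeff,Adam} give
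\begin{equation}
\Big\|\sum_kb_ks_k\Big\|_r\leq C_r|b|,\qquad \Big\|\sum_{j,k}B_{jk}s_js_k-\mathrm{Tr}\,B\Big\|_r\leq C_r|B|,\label{mom}
\end{equation}
where $|\cdot|$ is the Euclidean norm of the entries. Writing $P_{jk}$ as a product of neighbor exchanges, each used at most twice, we also have
\begin{equation}
\|(1-P_{jk})v\|\leq2\sum_i\|(1-P_i)v\|\leq2\sqrt{h(v)/N}.\label{path}
\end{equation}
We need three further estimates.

\emph{(i) Fluctuations.} Let $X=\sum_kb_ks_kt_k$ with $b$ real, where either $t_k=1$ or $t_k=s_{k+1}$. Then
\begin{equation}
\|Xv\|\leq C|b|\,\|v\|_h.\label{fluct}
\end{equation}
Indeed, $X=N^{-1}\sum_{j,k}O_{jk}$ with $O_{jk}=b_k(s_k-s_j)t_k$. The terms with $j=k+1$ contribute at most $C|b|$ to $X$, and every other $O_{jk}$ anticommutes with $P_{jk}$. Whenever $PO=-OP$,
\begin{equation}
2\langle v',Ov\rangle=\langle(1-P)v',Ov\rangle+\langle Pv',O(1-P)v\rangle.\label{parts}
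\end{equation}
We take $v'=Xv$. The exchange $P_{jk}$ changes $X$ by at most $C(|b_{j-1}|+|b_j|+|b_{k-1}|+|b_k|)$. Summing over $j,k$ and using (\ref{path}), we obtain $\|Xv\|^2\leq C|b|\,\|Xv\|\,\|v\|_h+C|b|^2\|v\|^2$, which implies (\ref{fluct}).

\emph{(ii) Removal of short wavelengths.} Let $S=\sum_ks_ks_{k+1}$ and $2\leq m\leq N/2$. Expanding the squares below and telescoping each difference $s_{k+1}-s_{k+r}$ gives
\begin{equation}
\Big(1-\frac1m\Big)S=\frac1{m^2}\sum_k(s_{k+1}+\dots+s_{k+m})^2-\frac Nm+\sum_j(s_j-s_{j+1})X_j,\label{block}
\end{equation}
where $X_j=\sum_{i=1}^{m-2}\kappa_is_{j-i}$ and $\kappa_i=\sum_{i<r<m}2(m-r)/m^2\leq1$. By (\ref{parts}), the expectation in $v$ of the last sum is bounded in modulus by
\begin{equation}
C\sum_j\|(1-P_j)v\|\,\|X_jv\|.\label{rem}
\end{equation}
For $m=\lfloor\epsilon N\rfloor$ this is at most $C\sqrt\epsilon\,\|v\|_h^2$, by (\ref{path}) and (\ref{fluct}). The other two terms of (\ref{block}) equal
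\[
\sum_{-N/2<q\leq N/2}\frac{\sin^2(\pi qm/N)}{m^2\sin^2(\pi q/N)}\Big(\frac1N\Big|\sum_ks_ke^{iq\theta_k}\Big|^2-1\Big).
\]
By (\ref{fluct}), the modes $|q|>\epsilon^{-3}$ contribute at most $C\epsilon\|v\|_h^2$. For each small $\epsilon>0$ we therefore have
\begin{equation}
|\langle v,(S-W_\epsilon)v\rangle|\leq\big(C\sqrt\epsilon+o(1)\big)\|v\|_h^2,\qquad W_\epsilon=\sum_{q\neq0}\tau_q(\xi_q^2-1)-1,\label{cut}
\end{equation}
where $\tau_q=[\sin(\pi\epsilon q)/\pi\epsilon q]^2$ for $|q|\leq\epsilon^{-3}$ and $\tau_q=0$ otherwise.

\emph{(iii) Completeness.} If a sequence $v$ has bounded $\|v\|_h$, and $\langle G(\xi),v\rangle\to0$ for every polynomial $G$, then $\|v\|\to0$.

To see this, decompose $v=\sum_mv_m$ according to the total spin $N/2-m$. The $m$th subspace is irreducible under permutations. It consists of the polynomials of degree at most $m$ in $s$ that are orthogonal to those of lower degree, and on it $\sum_{j<k}(1-P_{jk})=m(N+1-m)$. As in Ref.~\cite{CGS}, (\ref{path}) then gives $\sum_mm\|v_m\|^2\leq2h(v)$. So it suffices to prove $v_m\to0$ for each fixed $m$. We use induction, the case $m=0$ being immediate.

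Let $V(k_1,\dots,k_m)=\langle s_{k_1}\cdots s_{k_m},v_m\rangle$. This function is symmetric and vanishes when two indices coincide. The map $v_m\mapsto V$ commutes with permutations, so $\sum|V|^2=c_N\|v_m\|^2$ by Schur's lemma. The vector $v_*=\prod_{i\leq m}(s_{2i-1}-s_{2i})$ belongs to the subspace and has $V(1,3,\dots,2m-1)=2^{-m}\|v_*\|^2$. Hence $c_N\geq4^{-m}\|v_*\|^2\to2^{-m}$.

Regard $N^{m/2}c_N^{-1/2}V$ as a step function of the angles $\theta_{k_i}$. Its $L^2$ norm is a constant times $\|v_m\|$. Since $h(v_m)\leq h(v)$, its discrete gradient is bounded in $L^2$ on the region $k_1<\dots<k_m$. These step functions are thus precompact in $L^2$ by the discrete Rellich theorem. Their Fourier coefficients tend to zero, because $\langle\xi_{q_1}\cdots\xi_{q_m},v_m\rangle\to0$ by the hypothesis and the induction, while coefficients with some $q_i=0$ vanish. Therefore $\|v_m\|\to0$.

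\subsubsection{The unequal interaction strengths}

We now show that $\delta_k$ can be replaced in $\cQ$ by its mean $\nu$. Put $w_k=(\delta_k-\nu)/N$.

In the one-component energy, drop the kinetic energy of atom $k+1$ and set aside its two contact terms. The other atoms then move in a Neumann box of length $2\pi$, with energy at least $E_*-CN^2$ by (L1). This proves $c\,\delta_k\leq\cK+CN^2$, and so
\begin{equation}
\pm w_k\leq C(1+\cK/N^2).\label{trace}
\end{equation}

Let $\Pi$ be the projection on $\cK\leq RN$. We claim that $\|\Pi w_k\Pi\|\to0$ for each fixed $R$. Take $0<b<1$ and $m=\lfloor bN\rfloor$, and change $c$ to $c(1+t)$ on the faces $k\leq m-2$. Dropping the kinetic and contact terms of atoms $m$ and $N$ leaves two Neumann boxes. By (L1), the modified energy is at least $Nn^2[\Gamma(t)-o(1)]$, where
\[
\Gamma(t)=\min_{b\lambda_1+(1-b)\lambda_2=1}\Big[b\,\frac{e(\gamma(1+t)\lambda_1)}{\lambda_1^2}+(1-b)\,\frac{e(\gamma\lambda_2)}{\lambda_2^2}\Big].
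\]
Very short boxes play no role, since the box energy decreases with its length and $\lambda^{-2}e(\gamma\lambda)\to\infty$ as $\lambda\to0$. At $t=0$ the only minimizer is $\lambda_1=\lambda_2=1$, by strict convexity. Hence $\Gamma(t)=e(\gamma)+tb\gamma g+o(t)$.

A normalized state in the range of $\Pi$ has unmodified energy $Nn^2[e(\gamma)+o(1)]$. Using both signs of $t$, we find that $(Nn)^{-1}\sum_{k\leq m-2}\delta_k$ has expectation $bg+o(1)$ in all such states. Thus $N^{-1}\sum_{k\leq bN}\Pi w_k\Pi\to0$ in norm. The operators $\Pi w_k\Pi$ are bounded by (\ref{trace}), so approximation by step functions gives $N^{-1}\sum_ke^{iq\theta_k}\Pi w_k\Pi\to0$ for each integer $q$. By (L3) and cyclic symmetry, $\Pi w_k\Pi$ is a trigonometric polynomial in $\theta_k$ of degree at most $2C_R$. The claim follows.

Split a function $G(d)$ of zero mean into $\Pi G$ and $(1-\Pi)G$. We use the claim and (L2) for the terms within the range of $\Pi$, and (\ref{trace}) with $\|(1-\Pi)G\|^2\leq\cE(G)/RN$ for the others. Letting $N\to\infty$ and then $R\to\infty$, we obtain
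\begin{equation}
|\langle1,w_kG\rangle|^2+|\langle G,w_kG\rangle|\leq o(1)\,\cE(G)/N.\label{wk}
\end{equation}
In particular $\langle1,w_kG\rangle=\langle\nabla\zeta_k,\nabla G\rangle$ for real functions $\zeta_k(d)$ with $\sum_k\cE(\zeta_k)\to0$.

Insert $F=\bar F+F^\perp$ in $\sum_k\langle F,Na_kw_kF\rangle$. The term with two factors $\bar F$ vanishes. The term with two factors $F^\perp$ is $o(1)\cE(F)$ by (\ref{wk}). The mixed terms are bounded by $2\|\sum_kNa_k\nabla\zeta_k\,\bar F\|\,\cE(F)^{1/2}$. This is $o(1)\|F\|_\cE^2$, by (\ref{ak}), (\ref{heis}), and (\ref{fluct}) applied at fixed $d$ with $b_k=\partial_i\zeta_k$. Since $\sum s_k=0$, we have $\nu\sum_ka_k=\beta_NS$, and so for admissible $F$
\begin{equation}
\cQ(F)=\cE(F)+\beta_N\langle\bar F,S\bar F\rangle+\beta_N\langle F^\perp,SF^\perp\rangle+o(1)\|F\|_\cE^2,\label{red}
\end{equation}
with $0\leq\beta_N\to\beta\equiv g(1-f^2)\Delta/4$.

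The third term needs a lower bound. The function $G=(1-P_j)F$ vanishes on face $j$, so $(\nu/N)\|G\|^2=-\langle G,w_jG\rangle$. By (\ref{wk}) this implies $\|G\|^2\leq o(1)\cE(F)/N$, and the same bound holds for $(1-P_j)F^\perp=G^\perp$. Apply (\ref{block}) and (\ref{rem}) to $F^\perp$ with $m$ fixed. With (\ref{gap}), the result is $\langle F^\perp,SF^\perp\rangle\geq-[C/m+m\,o(1)]\cE(F)$. As $m$ is arbitrary,
\begin{equation}
\langle F^\perp,SF^\perp\rangle\geq-o(1)\,\cE(F).\label{perp}
\end{equation}
The function $W_\epsilon$ is bounded below. Using (\ref{cut}) with one small fixed $\epsilon$, we get for large $N$
\begin{equation}
\cQ(F)\geq\tfrac12\cE(F)-C\|F\|^2.\label{coer}
\end{equation}

\subsubsection{Trial states}

Let $G$ be a fixed polynomial in finitely many $\xi_q$, with partial derivatives $G_q$ and $G_{qq'}$. Put $\cG(t)=G(\xi(t))$, and denote by $\cG_k$ and $\cG_{jk}$ its derivatives with respect to the angles, evaluated at $t=z$. We define
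\begin{equation}
\tilde G=\cG(z)+\sum_k\cG_k\,(y_k-z_k).
\end{equation}
On face $k$ this function depends on $s_k$ and $s_{k+1}$ only through their sum, so it is admissible. A rotation of the ring rotates each pair $(\xi_q,\xi_{-q})$. If $G$ has angular momentum $L$ under these rotations, then $\tilde G$ belongs to the sector $L$. By (\ref{mom}) and H\"older's inequality,
\begin{equation}
\|\tilde G-G(\xi)\|_r\leq C\rho,\label{close}
\end{equation}
where the constants may now depend on $G$ and $r$. We show that, for all admissible $F$,
\begin{equation}
\langle\nabla\tilde G,\nabla F\rangle=D\,\langle(\cO G)(\xi),\bar F\rangle+o(1)\|F\|_\cE,\qquad \cO G=\sum_qq^2(\xi_qG_q-G_{qq}).\label{quasi}
\end{equation}

We have $\nabla\tilde G=\sum_k\cG_k\nabla y_k+\sum_{j,k}\cG_{jk}(y_k-z_k)\nabla z_j$, where
\[
\cG_{jk}=\frac{s_js_k}N\sum_{q,q'}G_{qq'}\,\phi_q'(z_j)\phi_{q'}'(z_k)-\frac{\delta_{jk}s_k}{\sqrt N}\sum_qq^2G_q\,\phi_q(z_k).
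\]
By (\ref{mom}) and $|\sum_jb_j\nabla z_j|\leq|b|$, the second part of $\nabla\tilde G$ has $\|\cdot\|_2$ at most $C\rho$, which is negligible by (\ref{rho}). The $\sigma$ averages of $\cG_k^*F$ form a family allowed in (\ref{harm}). The first part therefore contributes $-\langle J,F\rangle$, with $J=\sum_{j,k}\cG_{jk}A_{jk}$.

Let $\Lambda^2=N^{-1}\sum_{j,k}A_{jk}^2$, so that $\int\Lambda^2d\mu=D_N\leq1$. In $J$, replace the quadratic form in $s$ by its trace, and then replace $z$ by $\theta$. This produces
\[
J_0=\sum_{q,q'}G_{qq'}(\xi)\,\frac1N\sum_k\phi_q'(\theta_k)\phi_{q'}'(\theta_k)A_{kk}-\sum_qq^2G_q(\xi)\,\frac1{\sqrt N}\sum_ks_k\phi_q(\theta_k)A_{kk}.
\]
By (\ref{mom}), $\|J\|_2\leq C\Lambda$ and $\|J-J_0\|_2\leq C\Lambda(\rho+N^{-1/2})$. Hence $\langle J,F^\perp\rangle$ and $\langle J-J_0,\bar F\rangle$ are $o(1)\|F\|_\cE$, by (\ref{gap}) and (\ref{rho}). Finally $\int J_0\,d\mu=-D_N(\cO G)(\xi)$, and (\ref{DN}) completes the proof of (\ref{quasi}).

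\subsubsection{Convergence of the levels}

On functions of independent standard Gaussian variables $\xi_q$, consider $H_\epsilon=D\cO+\beta W_\epsilon$. It is a sum of harmonic oscillators with frequencies $\omega_q^\epsilon=\sqrt{Dq^2(Dq^2+4\beta\tau_q)}$, and each pair $(\xi_q,\xi_{-q})$ provides quanta of angular momentum $q$ and $-q$. The ground state energy is
\[
\sum_{q\neq0}\big[\tfrac12(\omega_q^\epsilon-Dq^2)-\beta\tau_q\big]-\beta .
\]
Its terms are $O(q^{-2})$ uniformly in $\epsilon$, so it has a limit $\eta_*$ as $\epsilon\to0$. The $j$th eigenvalue $\eta_j^\epsilon$ of $H_\epsilon$ in the sector $L$ thus tends to $\eta_*$ plus the $j$th number in (\ref{main}). We compare it with the $j$th eigenvalue $\eta_j^N$ of $\cQ$ in the same sector.

For the upper bound, take a $j$-dimensional space of polynomials of angular momentum $L$ on which the form of $H_\epsilon$ is at most $\eta_j^\epsilon+\epsilon$. By (\ref{close}) and (\ref{quasi}), the norm of $\tilde G$, the energy $\cE(\tilde G)$, and the expectation of $W_\epsilon$ in $\int\tilde G\,d\mu$ converge to $\|G\|$, $D\langle G,\cO G\rangle$ and $\langle G,W_\epsilon G\rangle$. Also $\|S\|_2\leq C\sqrt N$ by (\ref{fluct}), so that
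\[
|\langle\tilde G^\perp,S\tilde G^\perp\rangle|\leq\|S\|_2\int\|\tilde G^\perp\|_4^2\,d\mu\leq CN^{1/2-2/3}\to0.
\]
Equations (\ref{heis}), (\ref{cut}), (\ref{red}) and (\ref{coer}), with the min-max principle, give $\limsup_N\eta_j^N\leq\eta_j^\epsilon+C_j\sqrt\epsilon$.

For the lower bound, let $F$ be a normalized combination, with fixed coefficients, of the first $j$ eigenfunctions of $\cQ$. By the upper bound and (\ref{coer}), $\cE(F)$ stays bounded. Along a subsequence there is a square integrable function $\Phi$ of the Gaussian variables, of angular momentum $L$, such that $\langle G(\xi),\bar F\rangle\to\langle G,\Phi\rangle$ for all polynomials $G$. Its projection $\Phi_R$ on $\cO\leq R$ is a polynomial. Expanding $\cE(F-\tilde\Phi_R)\geq0$ with (\ref{quasi}) and letting $R\to\infty$, we find
\[
D\langle\Phi,\cO\Phi\rangle\leq\liminf\cE(F).
\]
Testing against polynomials also gives $\|\xi_q\Phi\|\leq\liminf\|\xi_q\bar F\|$.

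If $R$ grows slowly enough with $N$, then $F-\tilde\Phi_R$ has bounded $\cE$ and is asymptotically orthogonal to every polynomial. It tends to zero in norm by (\ref{gap}), (\ref{heis}) and estimate (iii). So $\|\Phi\|=1$, and the limits $\Phi$ span a space of dimension $j$. On this space (\ref{cut}), (\ref{red}) and (\ref{perp}) bound the form of $H_\epsilon$, and we get $\eta_j^\epsilon\leq\liminf_N\eta_j^N+C_j\sqrt\epsilon$.

We now let $\epsilon\to0$. The term $L^2/N$ vanishes in the limit, and the constant $E_*+\eta_*$ cancels when $E(0)$ is subtracted. This proves (\ref{main}).

\subsection{Energetic stability criterion}

Multiplication by $e^{il\sum x_i}$ maps the sector $L=k$ onto the sector $L=Nl+k$ and adds $Nl^2+2lk$ to every energy. The excitations of the QY state therefore have energies $\omega_q+2lq$. Since $\omega_q\geq|q|\omega_1$, Eq.~(\ref{main}) gives, for all fixed integers $l$ and $k$,
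\begin{equation}
E(Nl+k)-E(Nl)\to|k|\,\omega_1+2lk.\label{yrast}
\end{equation}
Thus, for large $N$, the QY state is a strict local minimum of the exact yrast spectrum if
\begin{equation}
D^2+Dg(1-f^2)\Delta>4l^2.\label{crit}
\end{equation}
Because $k$ is arbitrary in (\ref{yrast}), the barrier that surrounds this minimum grows without bound with $N$. If the inequality is reversed, the removal of one unit of angular momentum lowers the energy, and the state is energetically unstable.

\section{Stability in the $U_{AB}\times U$ plane}

To compare with Ref.~\cite{MP} we set $U_{AA}=U_{BB}=U$. Then $\Delta=u-u_{AB}$, and in the limit $\gamma=2\pi^2U/N$. For a given QY state with $l\neq0$, the stable domain is
\begin{equation}
u-u_{AB}>\Delta_{\rm crit}(\gamma)=\frac{4l^2-D^2}{(1-f^2)\,Dg}.\label{boundary}
\end{equation}
In the same limit the hyperbola (\ref{bog}) merges with its asymptote, and predicts the threshold $\Delta_{\rm B}=(4l^2-1)/(1-f^2)$ for every $\gamma$.

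By (\ref{DN}) we have $D\leq1$, and $Dg=(2e/\gamma-g)g\leq(e/\gamma)^2$. It follows that
\begin{equation}
\Delta_{\rm crit}(\gamma)\geq\Big[\frac\gamma{e(\gamma)}\Big]^2\Delta_{\rm B}>\Delta_{\rm B}.
\end{equation}
At every coupling there is therefore a strip $\Delta_{\rm B}<u-u_{AB}<\Delta_{\rm crit}$ in which the Bogoliubov theory predicts a persistent current although the QY state is unstable. The expansions (\ref{asy}) give
\begin{equation}
(1-f^2)\,\Delta_{\rm crit}\simeq
\begin{cases}
4l^2-1+\dfrac{4(8l^2-1)}{3\pi}\sqrt\gamma,&\gamma\to0,\\[2ex]
\dfrac{9\,l^2\gamma^3}{2\pi^4},&\gamma\to\infty.
\end{cases}
\end{equation}
The exact boundary starts on the Bogoliubov asymptote and then departs from it without bound.

\section{Stability in the $l\times f$ plane}

For fixed $\gamma$ and $\Delta>0$, condition (\ref{crit}) describes the interior of an ellipse, $4l^2+Dg\Delta f^2<D^2+Dg\Delta$. The stable QY states are its points with integer $l$ and $|f|<1$. They are specified by $|l|<l_{\rm crit}$ and $|f|<f_{\rm crit}(l)$, where
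\begin{equation}
l_{\rm crit}=\frac12\sqrt{D(D+g\Delta)},\qquad f_{\rm crit}(l)=\sqrt{1-\frac{4l^2-D^2}{Dg\Delta}}.\label{lf}
\end{equation}
For $D=g=1$ these are the critical values of Ref.~\cite{MP} in the limit (\ref{limit}). At every $\gamma>0$ the value of $l_{\rm crit}$ is strictly smaller, and so is $f_{\rm crit}(l)$ for $l\neq0$.

All stable QY states that carry a current disappear when $\Delta<(4-D^2)/Dg$, which replaces the Bogoliubov threshold $\Delta=3$. Moreover, $D\leq2e/\gamma$ and $e<\pi^2/3$ give
\begin{equation}
l_{\rm crit}<\frac{\pi^2}{6\gamma}\sqrt{4+\Delta}.
\end{equation}
Hence, if $U$ and $U_{AB}$ are raised together at a fixed difference, every current-carrying QY state becomes unstable once $\gamma>(\pi^2/6)\sqrt{4+\Delta}$. The Bogoliubov value of $l_{\rm crit}$ does not change along this path.

\section{Summary and conclusions}

We have derived the low-lying spectrum of a repulsive Bose mixture on a ring from the many-body Hamiltonian, in the limit (\ref{limit}) and for any finite $\gamma>0$. The consequences for the QY states are as follows.

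(a) Their energetic stability is decided by (\ref{crit}), in which the correlations enter only through $e(\gamma)$ and $e'(\gamma)$.

(b) The Bogoliubov condition is necessary, but it is not sufficient at any $\gamma>0$. The correction to the threshold is of order $\sqrt\gamma$ at weak coupling and grows as $\gamma^3$ at strong coupling.

(c) The critical angular momentum and the critical imbalance are given by (\ref{lf}). At fixed $u-u_{AB}$, a sufficiently strong common repulsion leaves no stable QY current.

The proof requires $\Delta\geq0$ and a finite fraction of each species. It does not cover attractive $U_{AB}$, the limit $|f|\to1$, or the stability at points exactly on the boundary, and it gives no rate of convergence in $N$. As in Bloch's analysis, stability refers to the energy spectrum, and we have not computed the lifetime of a current in the presence of a defect.

\appendix
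\section{Bethe ansatz estimates}

We derive (L1)--(L3) by the usual counting function method \cite{KBI}. A complete set of one-component eigenstates \cite{LL,YY,Dorlas} is labeled by $I_1<\dots<I_N$ in $\mathbb Z+(N+1)/2$, with
\begin{equation}
k_j+\frac1\pi\sum_i\arctan\frac{k_j-k_i}c=I_j,\qquad E=\sum_jk_j^2,\qquad L=\sum_jI_j.\label{BA}
\end{equation}
The ground state has $I_j^0=j-(N+1)/2$ and roots $k_j^0$. The equations have a unique solution for any real vector $I$, since their left side is the gradient of a uniformly convex function \cite{YY}.

\emph{Energy.} Put $\lambda_j=k_j/n$, $K(\lambda)=\gamma/[\pi(\gamma^2+\lambda^2)]$ and
\[
Z(\lambda)=n\lambda+\frac1\pi\sum_i\arctan\frac{\lambda-\lambda_i}\gamma .
\]
Then $Z(\lambda_j)=I_j$, $n\leq Z'\leq CN$ and $|Z''|\leq CN$. For a function $\chi$, let $\hat\chi$ solve $\hat\chi(\lambda)=\chi(\lambda)+\int_{-Q}^QK(\lambda-\lambda')\hat\chi(\lambda')d\lambda'$. The number $Q$ is fixed by $\int_{-Q}^Q\varrho=1$, where $\varrho=\hat1/2\pi$, and $e(\gamma)=\int_{-Q}^Q\lambda^2\varrho$ \cite{LL}.

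Among the points $Z^{-1}(I)$ with $I\in\mathbb Z+(N+1)/2$, call particles the occupied ones outside $[-Q,Q]$, and holes the empty ones inside. We sum the equation for $\hat\chi$ over the roots, using $\sum_jK(\lambda-\lambda_j)=Z'-n$ and the symmetry of $K$. The result is
\begin{equation}
\sum_j\chi(\lambda_j)=N\int_{-Q}^Q\chi\varrho+\sum_{\rm particles}\hat\chi-\sum_{\rm holes}\hat\chi+r,\label{count}
\end{equation}
where $r$ is the error made in replacing $\int_{-Q}^Q\hat\chi\,dZ$ by a lattice sum. The first two derivatives of $\hat\chi\circ Z^{-1}$ are $O(1/N)$ and $O(1/N^2)$. So $r=O(1)$, and $r=O(1/N)$ if $\hat\chi(\pm Q)=0$.

Choose $\chi=\lambda^2-{\rm const}$ so that $\varepsilon=\hat\chi$ vanishes at $\pm Q$. Then $\varepsilon'=\widehat{2\lambda}$. On odd functions the kernel acts as $K(\lambda-\lambda')-K(\lambda+\lambda')$, which is positive for $\lambda,\lambda'>0$. Hence $\varepsilon'\geq2\lambda$ for $\lambda\geq0$, and
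\begin{equation}
E=Nn^2e(\gamma)+n^2\sum_{\rm particles,\ holes}|\varepsilon|+O(N),\qquad |\varepsilon(\lambda)|\geq|\lambda^2-Q^2|.\label{ph}
\end{equation}
The ground state has only particles or only holes, adjacent to $\pm Q$. Equation (\ref{count}) with $\chi=1$ shows that their number is bounded, because $\hat1\geq1$. They thus lie within $C/N$ of $\pm Q$, and (\ref{ph}) gives the first part of (L1).

\emph{Angular momentum.} Suppose that $|L|\leq N/2$ and $E-E_*-L^2/N\leq RN$. By (\ref{ph}), all particles and holes lie within $C_R/N$ of $\pm Q$. So $I_j-I_j^0$ equals a constant integer, except for boundedly many $j$ at the two ends, where it differs from that integer by a bounded amount. The condition $|L|\leq N/2$ forces the integer to be zero. Thus $\sum_j|I_j-I_j^0|\leq C_R$, which proves (L3).

\emph{Gap.} The Jacobian $\partial I/\partial k$ is $\mathsf M_{ji}=\delta_{ji}(1+\sum_{i'}K_{ji'})-K_{ji}$, with $K_{ji}=K(\lambda_j-\lambda_i)/n$. Its inverse has nonnegative entries and unit row sums. When the roots are symmetric about zero, we may restrict $\mathsf M$ to odd vectors, indexed by the positive roots. By the positivity of the odd kernel, the inverse of this restriction has nonnegative entries, row sums at most one, and diagonal entries at least $1/C$.

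Take a state as above with $R=1$, and follow the segment from $I^0$ to $I$. Along it $dE=2(\mathsf M^{-1}k)\cdot dI$. The roots move by $O(1)$ and the $K_{ji}$ by $O(N^{-2})$, so each component of $\mathsf M^{-1}k$ changes by $O(1)$. At $I^0$ this vector is odd, and its components at the upper end are at least $k_j^0/C\geq N/C'$. The sequence $I_j-I_j^0$ is nondecreasing, so it is nonnegative at the upper end and nonpositive at the lower end. Therefore $E-E_*\geq(N/C)\sum_j|I_j-I_j^0|$. Since $L^2/N=O(1/N)$, this proves (L2).

\emph{Box.} By scaling we take $\ell=\pi$. For repulsive Robin ends with parameter $b>0$, the Bethe states of $m$ bosons form a basis \cite{DE}. They have energy $\sum k_j^2$, where $0<k_1<\dots<k_m$ and
\[
k_j+\frac2\pi\arctan\frac{k_j}b+\frac1\pi\sum_{i\neq j}\Big[\arctan\frac{k_j-k_i}c+\arctan\frac{k_j+k_i}c\Big]
\]
is an integer not smaller than $j$. The $2m$ numbers $\pm k_j$ then solve (\ref{BA}) with real right sides $\pm I_j$ and $I_j\geq j-1$. The ground state of $2m$ bosons on the ring has right sides $\pm(j-\frac12)$, and we now denote its roots by $\pm k_j^0$. Integrating the odd inverse of $\mathsf M$ along the segment between the two vectors gives $k_j\geq k_j^0-\frac12$. Hence
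\[
\sum_jk_j^2\geq\sum_j(k_j^0)^2-\sum_jk_j^0\geq\frac{m^3}{\pi^2}\,e\Big(\frac{c\pi}m\Big)-Cm^2,
\]
uniformly in $b$. Letting $b\to0$ gives the second part of (L1).

\end{document}
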